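\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\caL}{\mathcal L}
\newcommand{\caI}{\mathcal I}
\newcommand{\caM}{\mathcal M}
\newcommand{\caG}{\mathcal G}
\newcommand{\caC}{\mathcal C}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Invariant measures of the symmetric inclusion process without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

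\begin{abstract}
We show that every stationary symmetric inclusion process on $\Z^d$ whose paths
grow subexponentially in space has a mixture of the homogeneous product measures
as its marginal. No moments are assumed. Among processes with such paths, we find
exactly which initial configurations lead to convergence. For the parameter $m>2$
the growth condition follows from stationarity, so the classification is
unconditional. For $m\le2$ it cannot be dropped: without it, the stationary laws
are dense in the set of all probability measures.
\end{abstract}

\section{Introduction}

The invariant measures of the symmetric exclusion process on $\Z^d$ are the
mixtures of Bernoulli measures \cite[Chapter VIII]{Lig}. The proof uses
self-duality to turn an invariant measure into a bounded harmonic function for
finitely many particles. The symmetric inclusion process SIP($m$) of
\cite{GKR,GKRV,GRV}, in which particles attract each other, is also self-dual, and
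has a family of ergodic product measures $\nu_\rho$, $\rho\ge0$. But its duality
functions are unbounded polynomials, so the same argument only applies to measures
whose moments are under control. The SIP is not monotone \cite{GRV}, which rules
out order-preserving couplings as a substitute.

Kuoch and Redig \cite{KR} constructed a successful coupling of finitely many
SIP-particles. They deduced that the $\nu_\rho$ are the only ergodic measures which
are \emph{tempered}, meaning that moments of every order are bounded uniformly in
space and obey a Carleman condition. They also gave sufficient conditions for a
tempered measure to converge to $\nu_\rho$. Redig and van Wiechen \cite{RvW}
extended the classification to multi-layer systems, again for measures that have
uniformly bounded moments of every order and are determined by them. To our
knowledge these are the strongest classification results available.

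Here we remove the moment conditions. We work with solutions of the martingale
problem, and call a solution \emph{regular} if it grows subexponentially in space
on bounded time intervals. Regular solutions exist from every subexponential
configuration, in particular from the polynomially growing ones used in
\cite{GRV}. In every dimension we prove the following.
\begin{enumerate}
\item For all $m>0$, the marginals of stationary regular solutions are exactly the
mixtures of the $\nu_\rho$. A stationary solution with a finite mean at each site
is regular, so this contains the classification of \cite{KR}
(Theorem \ref{main}).
\item A regular solution started from a configuration $\eta$ converges in law if
and only if the averages of $\eta$ over Euclidean balls have a finite limit
(Theorem \ref{conv}).
\item For $m>2$ every stationary solution is regular. For $m\le2$ there is, for any
given configuration, a stationary solution that spends almost all its time in that
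configuration (Theorem \ref{sharp}).
\end{enumerate}

The idea is to apply duality conditionally on the initial configuration, where
moments are always finite. Heat kernel estimates for the dual particles then give
local equilibrium at time $L^2$, with an error that is small compared to an
exponentially weighted density $M_L$ on scale $L$. The difficulty is that $M_L$
could be dominated by distant mass which has not yet reached the origin. In that
case, however, $\log M_L$ has a large positive drift. Since its increments are
integrable whatever the initial law, stationarity makes this case unlikely. The use
of a logarithm is borrowed from parabolic regularity theory \cite{Mos}. The
solutions for $m\le2$ are built by controlling the boundary values of finite boxes,
a device introduced by Gray \cite{Gray} for spin-flip systems.

Section \ref{s2} fixes the setting and Section \ref{s3} proves the local
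equilibrium estimate. The three results above are proved in Sections \ref{s4},
\ref{s5} and \ref{s6}.

\section{Notations and definitions}\label{s2}

\subsection{The process and its martingale problem}

Let $\N=\{0,1,\dots\}$, $\Omega=\N^{\Z^d}$ with the product topology, and
$\alpha=m/2>0$. We write $x\sim y$ for nearest neighbors, $|\cdot|$ for the
Euclidean norm, $\|\cdot\|$ for the $\ell_1$-norm, and
$\Lambda_n=[-n,n]^d\cap\Z^d$. A function on $\Omega$ is local if it depends on
finitely many coordinates. For such a function,
\[
\caL f(\eta)=\sum_x\sum_{y\sim x}\eta(x)\big(\alpha+\eta(y)\big)
\big(f(\eta-\delta_x+\delta_y)-f(\eta)\big).
\]
This is the generator of \cite{KR} multiplied by $2d$. We put
$\ip g\eta=\sum_xg(x)\eta(x)$, $\Delta g(x)=\sum_{y\sim x}(g(y)-g(x))$,
$P_t=e^{\alpha t\Delta}$, and
\[
\caC(g,\eta)=\sum_x\sum_{y\sim x}\eta(x)\big(\alpha+\eta(y)\big)\big(g(y)-g(x)\big)^2 .
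\]
Then $\caL\ip g\eta=\alpha\ip{\Delta g}\eta$ and
$\caL\ip g\eta^2=2\alpha\ip g\eta\ip{\Delta g}\eta+\caC(g,\eta)$.

\begin{definition}
A \emph{solution} is an adapted c\`adl\`ag process $(\eta_t)_{t\ge0}$ in $\Omega$
such that
\begin{equation}\label{mp}
f(\eta_t)-f(\eta_0)-\int_0^t\caL f(\eta_s)\,ds
\end{equation}
is a local martingale for every local $f$. It is \emph{regular} if almost surely
\[
\sup_{t\le T}\sup_xe^{-\varepsilon|x|}\eta_t(x)<\infty
\qquad\text{for all }T,\varepsilon>0.
\]
We denote by $\caI$ the set of laws of $\eta_0$ for stationary solutions, and by
$\caI_{\rm reg}$ the same set for stationary regular solutions.
\end{definition}

An invariant measure of any Markov process that solves \eqref{mp} belongs to
$\caI$. We neither prove nor use uniqueness of regular solutions; our statements
hold for all of them. We use two standard facts about martingale problems. The
coordinates of a solution jump by $\pm1$. Also, conditionally on the past up to
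time $s$, the shift $(\eta_{s+t})_{t\ge0}$ of a regular solution is almost surely a
regular solution with a deterministic initial configuration.

\begin{lemma}\label{compact}
Let $\eta^n$ be c\`adl\`ag processes in $\Omega$ such that \eqref{mp} is a local
martingale for $\eta^n$ whenever $f$ depends only on $\Lambda_{n-1}$. Suppose that
$\sup_{t\le T}\eta^n_t(x)$ is tight in $n$ for all $x$ and $T$. Then a subsequence
converges in law, in the Skorokhod topology, to a solution. The limit is stationary
if the $\eta^n$ are.
\end{lemma}

\begin{proof}
Fix $j$ and $K$, and let $\tau$ be the first time at which a site of
$\Lambda_{j+1}$ holds more than $K$ particles. By assumption
$\sup_n\pee(\tau\le T)\to0$ as $K\to\infty$. For $n>j$, the restriction of $\eta^n$
to $\Lambda_j$ jumps at a bounded rate before $\tau$, so Aldous' criterion gives
tightness. If $f$ depends on $\Lambda_j$, the process \eqref{mp} stopped at $\tau$
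is bounded on bounded time intervals, uniformly in $n$. It depends continuously on
the path because the coordinates are discrete. Its martingale property therefore
passes to the limit, and so does stationarity.
\end{proof}

\subsection{Product measures and their mixtures}

For $\rho\ge0$ let $\nu_\rho$ be the product measure with marginals
\[
\nu_\rho(\eta(x)=k)=\frac{\Gamma(\alpha+k)}{k!\,\Gamma(\alpha)}
\frac{\rho^k}{(1+\rho)^{\alpha+k}} .
\]
Its density is $\alpha\rho$, and it is called $\nu^m_\lambda$ in \cite{KR}, with
$\lambda=\rho/(1+\rho)$. Let $\caM$ be the set of measures
$\int\nu_\rho\,\Theta(d\rho)$, with $\Theta$ a probability measure on $[0,\infty)$.
By the law of large numbers, the mixture determines $\Theta$.

For any solution, $\eta_t(x)-\alpha\int_0^t\sum_{y\sim x}\eta_s(y)\,ds$ is a local
supermartingale. If $\E\eta_t(x)\le a$ for all $t$ and $x$, optional stopping and a
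union bound give
\begin{equation}\label{maximal}
\pee\Big(\exists x:\ \sup_{t<T}\eta_t(x)>K(1+|x|)^{d+1}\Big)\le \frac{Ca(1+T)}K .
\end{equation}
The same holds for the SIP confined to $\Lambda_n$, for which the restriction of
$\nu_\rho$ is reversible. Start the confined process from the restriction of
$\int\nu_\rho\,\Theta(d\rho)$. The open event in \eqref{maximal} then has
probability at most $\int\min\{1,C\alpha\rho(1+T)/K\}\,\Theta(d\rho)$, uniformly in
$n$. Lemma \ref{compact} yields
\begin{equation}\label{easy}
\caM\subset\caI_{\rm reg}.
\end{equation}

\subsection{Duality}

For $\bx=(x_1,\dots,x_n)\in(\Z^d)^n$ put $\xi=\sum_i\delta_{x_i}$ and
\[
\pi(\bx)=\prod_z\frac{\Gamma(\alpha+\xi(z))}{\Gamma(\alpha)},\qquad
D(\bx,\eta)=\frac1{\pi(\bx)}\prod_z\prod_{i=0}^{\xi(z)-1}(\eta(z)-i).
\]
Thus $\pi(\bx)D(\bx,\eta)$ counts the ordered $n$-tuples of distinct particles of
$\eta$ located at $x_1,\dots,x_n$. The functions $D(\bx,\cdot)$, together with the
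constants, span the polynomials, and $\int D(\bx,\eta)\,\nu_\rho(d\eta)=\rho^n$.
The generator of $n$ labeled SIP-particles is
\[
A_nF(\bx)=\sum_{i=1}^n\sum_{y\sim x_i}\big(\alpha+\xi(y)\big)
\big(F(\bx^{i\to y})-F(\bx)\big),
\]
where $\bx^{i\to y}$ is $\bx$ with $x_i$ replaced by $y$. Self-duality
\cite{GKRV,GRV} is the algebraic identity
\begin{equation}\label{dual}
\caL D(\bx,\cdot)(\eta)=A_nD(\cdot,\eta)(\bx).
\end{equation}

\subsection{Heat kernel estimates for the dual particles}

The conductances $\pi(\bx)(\alpha+\xi(y))$ between $\bx$ and $\bx^{i\to y}$ are
symmetric. Hence $A_n$ generates a nearest-neighbor walk on $\Z^{nd}$ whose
conductances and reversible measure $\pi$ lie between two positive constants.
Delmotte's Gaussian bound and parabolic Harnack inequality \cite{Del} apply to every
such walk (after a constant time change and the addition of loops, it has the form
considered there). They give $C,\gamma>0$ such that the following hold; see also
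\cite{BH} for the passage from the Harnack inequality to (H2).
\begin{enumerate}
\item[(H1)] With $r=\|\bx-\by\|$, the transition probabilities satisfy
\[
q_s(\bx,\by)\le C(1+s)^{-nd/2}\exp\Big(-\frac{r^2}{C(s+r)}\Big),\qquad s>0.
\]
\item[(H2)] If $L\ge1$, $\partial_su=A_nu$, and $|u_s(\bx)|\le1$ for
$L^2/2\le s\le L^2$ and $\|\bx\|\le L$, then
$|u_{L^2}(\bx)-u_{L^2}(\mathbf 0)|\le C(\|\bx\|/L)^\gamma$ for $\|\bx\|\le L$.
\end{enumerate}
Put $k_\ell(z)=\ell^{-d}e^{-2|z|/\ell}$. Treating $r\le s$ and $r>s$ separately in
(H1), we find $\ell_n\ge1$ such that
\begin{equation}\label{kernel}
q_s(\bx,\by)\le C\prod_{i=1}^nk_\ell(x_i-y_i),\qquad \ell=\max\{\ell_n,\sqrt s\}.
\end{equation}
Any larger $\ell_n$ also works, and we take $\ell_1=\ell_2$. Unless indicated
otherwise, constants $c,C$ depend only on $d$, $\alpha$ and the number of dual
particles.

\section{Local equilibrium from a fixed configuration}\label{s3}

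In this section $(\eta_t)$ is a regular solution with deterministic initial
configuration $\eta$. For $L\ge1$ define
\[
f_L(x)=L^{-d}e^{-\sqrt{1+|x|^2/L^2}},\qquad
M_L(\eta)=\ip{f_L}{\eta+1},\qquad
\rho_L(\eta)=\frac{P_{L^2}\eta(0)}\alpha .
\]
Note that $M_L\ge c$, and that $\rho_L\le CM_L$ for $L\ge\ell_1$ by \eqref{kernel}.

\begin{theorem}\label{loceq}
For each $\bx\in(\Z^d)^n$ there is a function $\varepsilon_{\bx}(L)$, tending to $0$
as $L\to\infty$ and independent of $\eta$ and of the solution, such that
\[
\big|\E D(\bx,\eta_{L^2})-\rho_L(\eta)^n\big|\le\varepsilon_{\bx}(L)\,M_L(\eta)^n .
\]
\end{theorem}

Before the proof we introduce a class of weights. Let $\caG_L$ consist of the
positive, exponentially decaying functions $g$ on $\Z^d$ with
\[
g(y)\le e^{|x-y|/L}g(x)\quad\text{for all }x,y,\qquad |\Delta g|\le C_0L^{-2}g .
\]
Here $C_0=C_0(d)$ is fixed so that $f_L\in\caG_L$ for all $L\ge1$. The semigroup
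$P_s$ preserves $\caG_L$. For $g\in\caG_L$ we have $cg\le P_sg\le Cg$ when
$s\le L^2$, and $|g(y)-g(x)|\le2g(x)/L$ when $x\sim y$. We write
$W_g(\eta)=\ip g{\eta+1}$.

\begin{lemma}\label{moments}
Let $g\in\caG_L$.
\begin{enumerate}
\item[(a)] For each real $p$ there is $C_p$, independent of $g$ and $L$, such that
$e^{-C_pt/L^2}W_g(\eta_t)^p$ is a supermartingale.
\item[(b)] $\E D(\bx,\eta_t)=\sum_{\by}q_t(\bx,\by)D(\by,\eta)$. In particular
$\E W_g(\eta_t)=W_{P_tg}(\eta)$.
\item[(c)] Suppose that $L\ge\ell_2$, $|\varphi|\le g$, and
$|\varphi(y)-\varphi(x)|\le2g(x)/L$ for $x\sim y$. Then
$\operatorname{Var}\ip\varphi{\eta_{L^2}}\le CL^{-1}W_g(\eta)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A jump multiplies $W=W_g$ by a factor in $[1/2,2]$, and
$\caC(g,\eta)\le CL^{-2}W^2$. By Taylor's formula,
\[
\caL W^p\le p\alpha W^{p-1}\ip{\Delta g}\eta+C_p'W^{p-2}\caC(g,\eta)\le C_pL^{-2}W^p .
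\]
To see that \eqref{mp} applies to the nonlocal function $W^p$, choose
$\varepsilon>0$ with $\sum_xg(x)e^{2\varepsilon|x|}<\infty$. Let $\tau_K$ be the
first time at which $\eta_t(x)>Ke^{\varepsilon|x|}$ for some $x$. Up to $\tau_K$,
the local functions $W_g(\eta\one_{\Lambda_N})^p$ and their images under $\caL$
converge boundedly to $W^p$ and $\caL W^p$. Regularity gives $\tau_K\to\infty$.
The process in (a) is thus a nonnegative local supermartingale, hence a
supermartingale.

(b) Apply (a) to the weights $f_{L'}$ with $L'$ large. For all $p,\varepsilon,T>0$
we obtain
\begin{equation}\label{subexp}
\sup_{\tau\le T}\sup_xe^{-\varepsilon|x|}\,\E\eta_\tau(x)^p<\infty ,
\end{equation}
where $\tau$ ranges over stopping times. So \eqref{mp} is a martingale when $f$ is a
polynomial. By \eqref{dual}, $u_t(\bx)=\E D(\bx,\eta_t)$ solves
$\partial_tu=A_nu$. It is locally bounded in time for the norm
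$\sup_{\bx}e^{-\|\bx\|}|u(\bx)|$, for which $A_n$ is a bounded operator. Hence
$u_t=e^{tA_n}u_0$.

(c) Let $\varphi_s=P_{L^2-s}\varphi$, so that
$|\varphi_s(y)-\varphi_s(x)|\le Cg(x)/L$ for $x\sim y$. By \eqref{subexp} we may
differentiate $\E\ip{\varphi_s}{\eta_s}^2$ term by term, which gives
\[
\operatorname{Var}\ip\varphi{\eta_{L^2}}=\int_0^{L^2}\E\,\caC(\varphi_s,\eta_s)\,ds .
\]
Put $\ell=\max\{\ell_2,\sqrt s\}\le L$ and $v=k_\ell*(\eta+1)\ge c$. By (b) and
\eqref{kernel}, $\E[\eta_s(x)(\alpha+\eta_s(y))]\le Cv(x)^2$ for $x\sim y$. Since
$g(x)k_\ell(x-z)\le g(z)\ell^{-d}e^{-|x-z|/\ell}$,
\[
\sup_xg(x)v(x)\le\ell^{-d}W_g(\eta),\qquad \sum_xg(x)v(x)\le CW_g(\eta).
\]
The variance is therefore at most
$CL^{-2}W_g(\eta)^2\int_0^{L^2}\ell^{-d}ds\le CL^{-1}W_g(\eta)^2$.
\end{proof}

\begin{remark}
A regular solution exists from every $\eta$ with $M_L(\eta)<\infty$ for all $L$.
Indeed, by (a), the finite systems started from $\eta\one_{\Lambda_n}$ satisfy
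$\pee(\sup_{t<T}M_L(\eta^n_t)>K)\le e^{CT}M_L(\eta)/K$. Lemma \ref{compact} applies,
and the bound passes to the limit by lower semicontinuity.
\end{remark}

\begin{proof}[Proof of Theorem \ref{loceq}]
Let $L$ be large, and write $M=M_L(\eta)$, $u_s(\by)=\E D(\by,\eta_s)$ and
$u=u_{L^2}$. Lemma \ref{moments}(b) and \eqref{kernel} give
$u_s(\by)\le CM^ne^{\|\by\|/L}$ for $L^2/2\le s\le L^2$. Using (H2) when
$\|\by\|\le L$, and this bound otherwise, we get
\begin{equation}\label{holder}
|u(\by)-u(\mathbf 0)|\le CM^n(\|\by\|/L)^\gamma e^{\|\by\|/L}
\qquad\text{for all }\by .
\end{equation}
It is therefore enough to treat $\bx=\mathbf 0$.

Fix $0<\delta<1/(2\sqrt d)$, and put $\varphi=f_{\delta L}/\ip{f_{\delta L}}1$ and
$Y=\ip\varphi{\eta_{L^2}}$. Below, $o(1)$ refers to $L\to\infty$ at fixed $\delta$,
uniformly in $\eta$ and in the solution, and the constants in $O(\cdot)$ do not
depend on $\delta$. We have $\sup\varphi=o(1)$, $\varphi\le C_\delta f_L$, and
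$|\varphi(y)-\varphi(x)|\le C_\delta f_L(x)/L$ for $x\sim y$. Lemma \ref{moments}
gives $\E Y^j\le C_{\delta,j}M^j$ for all $j$, and
$\operatorname{Var}Y=o(1)M^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{conc}
\E Y^n=(\E Y)^n+o(1)M^n .
\end{equation}
Now expand $Y^n$ as a sum over $n$-tuples of particles, and remove the tuples in
which a particle is repeated. This gives
\[
0\le Y^n-\sum_{\by}\pi(\by)D(\by,\eta_{L^2})\prod_i\varphi(y_i)
\le n^2(\sup\varphi)\,Y^{n-1}.
\]
Since $\pi$ is bounded, and equals $\alpha^n$ when the $y_i$ are distinct, we also
have $\sum_{\by}\pi(\by)\prod_i\varphi(y_i)=\alpha^n+o(1)$. Taking expectations and
using \eqref{holder},
\[
\E Y^n=\alpha^nu(\mathbf 0)+\big(O(\delta^\gamma)+o(1)\big)M^n .
\]
For one particle this reads
$\E Y=\alpha\rho_L(\eta)+(O(\delta^\gamma)+o(1))M$, after decreasing $\gamma$ if
necessary. Substituting both expressions in \eqref{conc} yields
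$u(\mathbf 0)=\rho_L(\eta)^n+(O(\delta^\gamma)+o(1))M^n$. Let $L\to\infty$ and then
$\delta\to0$.
\end{proof}

The theorem is informative when $M_L$ is bounded, and also when $M_L$ is comparable
to $\rho_L$. The next definition captures the second situation.

\begin{definition}
A configuration $\eta$ is \emph{$(L,R)$-centered} if
\[
\sum_{|x|\le RL}f_L(x)(\eta(x)+1)\ge\tfrac12M_L(\eta).
\]
\end{definition}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] For bounded local $f$ and $K>0$, we have
$\E f(\eta_{L^2})-\nu_{\rho_L(\eta)}(f)\to0$ as $L\to\infty$, uniformly over regular
solutions with $M_L(\eta)\le K$.
\item[(b)] For all $R,K,\delta>0$ there is $K'$ such that
$\pee(\eta_{L^2}(0)\le K)\le\delta$ whenever $L\ge K'$, $M_L(\eta)\ge K'$, and
$\eta$ is $(L,R)$-centered.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take any sequence of solutions with $L\to\infty$ and $M_L(\eta)\le K$. Along a
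subsequence $\rho_L(\eta)\to\rho$. By Theorem \ref{loceq}, all joint moments of
$\eta_{L^2}$ converge to those of $\nu_\rho$. This measure has exponential tails, so
the convergence holds in law. Also $\nu_{\rho_L(\eta)}\to\nu_\rho$.

(b) Take any sequence of solutions with $\eta$ $(L,R)$-centered, $L\to\infty$ and
$M_L(\eta)\to\infty$. The local central limit theorem for simple random walk gives
$\alpha\rho_L(\eta)+1\ge c_RM_L(\eta)$ for large $L$. So $\rho_L(\eta)\to\infty$. By
Theorem \ref{loceq} with $\bx=\mathbf 0$, the $n$-th factorial moment of
$\eta_{L^2}(0)$ is asymptotic to $\rho_L(\eta)^n\,\Gamma(\alpha+n)/\Gamma(\alpha)$.
Thus $\eta_{L^2}(0)/\rho_L(\eta)$ converges to a Gamma$(\alpha)$ law. That law has no
atom at zero, so $\pee(\eta_{L^2}(0)\le K)\to0$.
\end{proof}

\section{Invariant measures}\label{s4}

\begin{theorem}\label{main}
For all $d\ge1$ and $m>0$,
\[
\caI_{\rm reg}=\caM ,
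\]
and the extreme points of this set are the $\nu_\rho$, $\rho\ge0$. Moreover, every
$\mu\in\caI$ with $\int\eta(x)\,d\mu<\infty$ for each $x$ belongs to $\caM$.
\end{theorem}

In view of Corollary \ref{cor}(a), the task is to show that $M_L$ is tight as
$L\to\infty$. We need two lemmas, in which $(\eta_t)$ is again a regular solution
from a deterministic $\eta$.

\begin{lemma}\label{loglemma}
For $L\ge\ell_2$, $g\in\caG_L$ and $j\in\N$,
\[
\E\log W_g(\eta_{jL^2})\ge\log W_{P_{jL^2}g}(\eta)-CjL^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $Z=W_g(\eta_{L^2})/W_{P_{L^2}g}(\eta)$. The denominator is comparable to
$W_g(\eta)$, so Lemma \ref{moments} gives $\E Z=1$, $\E(Z-1)^2\le C/L$ and
$\E Z^{-2}\le C$. Since $\log Z\ge-|Z-1|/Z$, the case $j=1$ follows from the
Cauchy--Schwarz inequality. As $P_s$ preserves $\caG_L$, we can iterate,
conditioning at the times $(j-1)L^2,\dots,L^2$.
\end{proof}

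\begin{lemma}\label{drift}
For every $\delta>0$ there are an integer $T\ge1$ and numbers $R,L_0$, independent
of the solution, such that for $L\ge L_0$,
\[
\E\log\frac{M_L(\eta_{TL^2})}{M_L(\eta)}\ge
1+\frac{\alpha T}2\Big(\one\{\eta\text{ is not $(L,R)$-centered}\}-\delta\Big).
\]
\end{lemma}

\begin{proof}
Let $X$ be the displacement at time $TL^2$ of the walk with generator
$\alpha\Delta$, so that $\E|X|^2=2d\alpha TL^2$. By Jensen's inequality,
\begin{equation}\label{loss}
P_{TL^2}f_L\ge\E\big[e^{-|X|/L}\big]f_L\ge e^{-\sqrt{2d\alpha T}}f_L .
\end{equation}
Next, fix $T$ and consider a sequence of pairs $(L,x)$ with $L\to\infty$,
$|x|/L\to\infty$ and $x/|x|\to\omega$. Then $f_L(x+X)/f_L(x)$ converges in law to
$e^{-\omega\cdot N}$, where $N$ is a centered Gaussian vector with covariance
$2\alpha T$ times the identity. The limit has mean $e^{\alpha T}$. By Fatou's lemma
and compactness of the sphere, there is $R=R(T)$ such that
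\begin{equation}\label{gain}
P_{TL^2}f_L(x)\ge\tfrac12e^{\alpha T}f_L(x)\qquad\text{for }L\ge R,\ |x|>RL .
\end{equation}
Take $L_0\ge\max\{R,\ell_2\}$ so large that the error $CTL^{-1/2}$ in Lemma
\ref{loglemma} is at most $1$. By \eqref{loss}, the expectation in the statement is
always at least $-\sqrt{2d\alpha T}-1$. By \eqref{gain}, it is at least
$\alpha T-\log4-1$ if $\eta$ is not centered. For $T$ large these two bounds imply
the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\eta_t)$ be a stationary regular solution with marginal $\mu$. Fix $\delta>0$
and take $T,R,L_0$ from Lemma \ref{drift}.

The variables $\log M_L(\eta_{TL^2})$ and $\log M_L(\eta_0)$ have the same law. Their
difference is integrable, by Lemma \ref{moments}(a) with $p=\pm1$, applied
conditionally on $\eta_0$. Its mean is zero: truncate both variables at $\pm N$,
which does not increase their distance, and use dominated convergence. Lemma
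\ref{drift} now gives
\[
\mu(\eta\text{ is not $(L,R)$-centered})\le\delta\qquad\text{for }L\ge L_0 .
\]
Choose $K$ with $\mu(\eta(0)>K)\le\delta$. By Corollary \ref{cor}(b) there is $K'$
such that, for $L\ge K'$,
\[
\delta\ge\pee(\eta_{L^2}(0)>K)\ge
\tfrac12\,\mu\big(\eta\text{ is $(L,R)$-centered},\ M_L(\eta)\ge K'\big).
\]
Hence $\mu(M_L\ge K')\le3\delta$ for all large $L$. So $M_L$, and with it $\rho_L$,
is tight under $\mu$ as $L\to\infty$. Let $\Theta$ be a subsequential limit of the
law of $\rho_L$. For bounded local $f$, Corollary \ref{cor}(a) gives along this
subsequence
\[
\mu(f)=\E f(\eta_{L^2})=\int\nu_{\rho_L(\eta)}(f)\,\mu(d\eta)+o(1)
\longrightarrow\int\nu_\rho(f)\,\Theta(d\rho).
\]
Together with \eqref{easy} this proves $\caI_{\rm reg}=\caM$. The map
$\Theta\mapsto\int\nu_\rho\,\Theta(d\rho)$ is an affine bijection onto $\caM$, which
identifies the extreme points.

Finally, consider a stationary solution with $h(x)=\E\eta_0(x)<\infty$ for all $x$.
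For $F:\N\to\mathbb R$ put
\begin{equation}\label{B}
BF(k)=(\alpha+k)\big(F(k+1)-F(k)\big)+k\big(F(k-1)-F(k)\big).
\end{equation}
Then, with $k=\eta(x)$,
\[
\caL\big[F(\eta(x))\big]=BF(k)\sum_{y\sim x}\eta(y)+2d\alpha k\big(F(k-1)-F(k)\big).
\]
Take $F(k)=Nk/(N+k)$. The right side is bounded in absolute value by
$C(\eta(x)+\sum_{y\sim x}\eta(y))$, uniformly in $N\ge1$. So \eqref{mp} is a
martingale, and the right side has mean zero by stationarity. Letting $N\to\infty$
gives $\Delta h=0$. Nonnegative harmonic functions on $\Z^d$ are constant, so the
solution is regular by \eqref{maximal}.
\end{proof}

\section{Domains of attraction of the product measures}\label{s5}

Let $a_r(\eta)$ denote the average of $\eta$ over $\{x:|x|\le r\}$.

\begin{theorem}\label{conv}
Let $(\eta_t)$ be a regular solution with deterministic initial configuration
$\eta$.
\begin{enumerate}
\item[(a)] If $\sup_ra_r(\eta)<\infty$, then
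$\E f(\eta_t)-\nu_{P_t\eta(0)/\alpha}(f)\to0$ as $t\to\infty$, for every bounded
local $f$.
\item[(b)] If $\sup_ra_r(\eta)=\infty$, there are deterministic times $t_k\to\infty$
such that $\eta_{t_k}(0)\to\infty$ in probability.
\item[(c)] $\eta_t$ converges in law if and only if $a_r(\eta)$ has a finite limit as
$r\to\infty$. If this limit is $\alpha\rho$, the limit law is $\nu_\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $c\,a_L(\eta)\le M_L(\eta)\le C(1+\sup_ra_r(\eta))$, so (a) follows from
Corollary \ref{cor}(a).

(b) Fix $K,\delta>0$. Take $T,R,L_0$ from Lemma \ref{drift}, and then $K'$ from
Corollary \ref{cor}(b). There are arbitrarily large $L$ with $M_L(\eta)\ge eK'$. For
such an $L$, put $s_j=jTL^2$ and $v(j)=\E\log M_L(\eta_{s_j})$. For $L'\ge L$ we have
$f_L\le(L'/L)^df_{L'}$, so Lemma \ref{moments}(a) gives
$\limsup_jv(j)/j\le CT(L/L')^2$. As $L'$ is arbitrary, $v(j)-j\to-\infty$. Let
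$j\ge0$ maximize $v(j)-j$. Then
\[
v(j+1)-v(j)\le1,\qquad v(j)\ge\log M_L(\eta)+j .
\]
By the first inequality and Lemma \ref{drift}, applied conditionally at time $s_j$,
the configuration $\eta_{s_j}$ is $(L,R)$-centered with probability at least
$1-\delta$.

Let $Z=M_L(\eta_{s_j})/\E M_L(\eta_{s_j})$. The variable $Z-1-\log Z$ is nonnegative,
and by Lemma \ref{loglemma} its mean is at most $CjTL^{-1/2}$. By Jensen's inequality
and the second inequality above, $\log\E M_L(\eta_{s_j})\ge\log K'+1+j$. Hence
$Z-1-\log Z\ge j$ on the event $\{M_L(\eta_{s_j})<K'\}$. This event is empty if
$j=0$, and otherwise has probability at most $CTL^{-1/2}$, which is below $\delta$
for large $L$. Corollary \ref{cor}(b) now gives
\[
\pee\big(\eta_{s_j+L^2}(0)\le K\big)\le3\delta .
\]
Since $K$ and $\delta$ are arbitrary and $L$ is as large as we wish, (b) follows.

(c) By (b), either condition implies $\sup_ra_r(\eta)<\infty$, which we now assume.
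Then $P_t\eta(0)$ is bounded. By (a), $\eta_t$ converges in law if and only if
$P_t\eta(0)$ has a limit $\alpha\rho$, and the limit law is then $\nu_\rho$. Let
$U=\sum_x\eta(x)\delta_{|x|^2}$ and $s=1/(4\alpha t)$. The local central limit
theorem, with \eqref{kernel} for the tails, gives
\[
P_t\eta(0)=(s/\pi)^{d/2}\int e^{-su}\,U(du)+o(1).
\]
Karamata's theorem \cite[Section XIII.5]{Fel} states that
$s^{d/2}\int e^{-su}U(du)\to a\in[0,\infty)$ as $s\to0$ if and only if
$r^{-d}U([0,r^2])\to a/\Gamma(1+d/2)$ as $r\to\infty$. The unit ball has volume
$\pi^{d/2}/\Gamma(1+d/2)$. So $P_t\eta(0)\to\alpha\rho$ is equivalent to
$a_r(\eta)\to\alpha\rho$.
\end{proof}

\begin{remark}
Consider a regular solution with random $\eta_0$ and $\sup_x\E\eta_0(x)<\infty$. Then
$M_L(\eta_0)$ and $\rho_L(\eta_0)$ are tight. By Corollary \ref{cor}(a) and
uniqueness of the mixing measure, $\eta_t$ converges in law to $\nu_\rho$ if and only
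if $P_t\eta_0(0)\to\alpha\rho$ in probability. For tempered initial laws, a
sufficient condition of this form is given in \cite[Section 5]{KR}.
\end{remark}

\section{Stationary solutions without a growth condition}\label{s6}

It remains to decide whether Theorem \ref{main} needs regularity. The answer depends
on $m$. A site next to a very large pile of particles evolves like a fast
birth-and-death chain with the generator $B$ of \eqref{B}, and this chain is
recurrent exactly when $m\le2$.

\begin{theorem}\label{sharp}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] If $m>2$, every stationary solution is regular. Consequently $\caI=\caM$.
\item[(b)] If $m\le2$, then for every $\zeta\in\Omega$ and $\delta>0$ there is
$\mu\in\caI$ with $\mu(\{\zeta\})\ge1-\delta$. Consequently the convex set $\caI$ is
weakly dense in the set of all probability measures on $\Omega$.
\end{enumerate}
\end{theorem}

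\begin{proof}
\textbf{Transient case: $m>2$.}

\emph{Step 1: a generator inequality.} Fix $0<\kappa<\alpha-1$, and $b_0>1$ so large
that
\[
(\kappa+1)\Big(\frac{b_0}{b_0-1}\Big)^{\kappa+2}\Big(1+\frac{2\alpha}{b_0}\Big)\le\alpha .
\]
Let $h:\Z^d\to[0,1]$ have finite support. Put $S=\ip{h^2}\eta$ and $W=b+S$, where
$b\ge b_0$. We claim that
\begin{equation}\label{gen}
\caL W^{-\kappa}\le-2\alpha\kappa\,W^{-\kappa-1}\ip{h\Delta h}\eta .
\end{equation}
Let $Q=\sum(\eta(x)+\eta(y))(h(x)-h(y))^2$, summed over unoriented edges. Then
$\ip{\Delta(h^2)}\eta=2\ip{h\Delta h}\eta+Q$. The elementary inequality
\[
\eta(x)\eta(y)\big(h(x)+h(y)\big)^2\le
\big(\eta(x)+\eta(y)\big)\big(h(x)^2\eta(x)+h(y)^2\eta(y)\big)
\]
gives $\caC(h^2,\eta)\le(2W+4\alpha)Q$. A jump changes $W$ by at most $1$, so
\[
\caL W^{-\kappa}\le-\alpha\kappa W^{-\kappa-1}\big(2\ip{h\Delta h}\eta+Q\big)
+\kappa(\kappa+1)(W-1)^{-\kappa-2}(W+2\alpha)Q .
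\]
By the choice of $b_0$, the total coefficient of $Q$ is nonpositive. This proves
\eqref{gen}.

\emph{Step 2: reduction to a fixed time.} Fix $\varepsilon>0$. Take
$h(x)=(e^{-\varepsilon|x|}-\theta)_+$ with $\theta>0$, and let $S^\theta_t$ be the
corresponding $S$ along a stationary solution. As $\theta\downarrow0$, it increases to
$S^0_t=\sum_xe^{-2\varepsilon|x|}\eta_t(x)\in[0,\infty]$. Since $h\Delta h\ge-2dh^2$,
\eqref{gen} shows that $e^{-4d\alpha\kappa t}(b+S^\theta_t)^{-\kappa}$ is a bounded
supermartingale. Optional stopping at the first time $S^\theta$ exceeds $K$ gives
\[
\E\Big[(b+S^0_T)^{-\kappa};\ \sup_{t\le T}S^\theta_t>K\Big]
\le e^{4d\alpha\kappa T}K^{-\kappa}.
\]
Let $\theta\to0$ and then $K\to\infty$. We find that, almost surely,
$\sup_{t\le T}S^0_t=\infty$ implies $S^0_T=\infty$. To prove regularity it therefore
suffices to show that $S^0_0<\infty$ almost surely, for every $\varepsilon$.

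Suppose this fails. For each $T$, the event $\{S^0_0=\infty\}$ is almost surely
contained in $\{S^0_T=\infty\}$, and by stationarity the two agree almost surely.
Conditioning on this event produces a stationary solution with $S^0_0=\infty$ almost
surely. We work with that solution.

\emph{Step 3: a contradiction.} Let $h_0(x)=e^{-\varepsilon|x|}$. As $|x|\to\infty$,
\[
\frac{\Delta h_0(x)}{h_0(x)}
=\sum_{i=1}^d\Big(2\cosh\frac{\varepsilon x_i}{|x|}-2\Big)+o(1)\ge\varepsilon^2+o(1).
\]
So $\Delta h_0\ge\lambda h_0$ outside a finite set $H$, with $\lambda=\varepsilon^2/2$.
Wherever $h>0$ we have $\Delta h\ge\Delta h_0$. Hence, for every $\theta$,
\[
\ip{h\Delta h}\eta\ge\lambda S-(\lambda+2d)S_H,\qquad
S_H=\sum_{x\in H}h(x)^2\eta(x)\le S .
\]
Insert this in \eqref{gen}. Both $W^{-\kappa}$ and the resulting upper bound on
$\caL W^{-\kappa}$ are bounded functions, so stationarity gives
\[
\lambda\,\E\big[(b+S)^{-\kappa-1}S\big]\le(\lambda+2d)\,\E\big[(b+S)^{-\kappa-1}S_H\big].
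\]
Multiply by $\kappa b^{\kappa-1}$ and integrate over $b\ge b_0$. With
$\chi(S)=1-(b_0/(b_0+S))^\kappa$ and the convention $0/0=0$, we obtain
\[
\lambda\,\E\chi(S)\le(\lambda+2d)\,\E\big[\chi(S)\,S_H/S\big].
\]
As $\theta\to0$ we have $S\to\infty$, while $S_H\le\sum_{x\in H}\eta_0(x)$. Bounded
convergence gives $\lambda\le0$, a contradiction. This proves (a).

\medskip
\textbf{Recurrent case: $m\le2$.}

\emph{Step 1: one site.} For each $a\in\N$ there is $\psi_a:\N\to[0,\infty)$ with
\[
\psi_a(a)=0,\qquad\lim_{k\to\infty}\psi_a(k)=\infty,\qquad
B\psi_a(k)<0\ \text{ for }k\ne a .
\]
To construct it, set $\psi_a(a)=0$ and
\[
\psi_a(k+1)-\psi_a(k)=\frac{k!\,J(k)}{\Gamma(\alpha+k+1)},\qquad
J(k)=\begin{cases}-(k+1),&k<a,\\[2pt] 1+\frac1{k+1},&k\ge a.\end{cases}
\]
Then $B\psi_a(k)=\frac{k!}{\Gamma(\alpha+k)}(J(k)-J(k-1))$, with $J(-1)=0$, and this is
negative for $k\ne a$. The increments are asymptotic to $k^{-\alpha}$, so
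$\psi_a\to\infty$ because $\alpha\le1$.

\emph{Step 2: controlled boxes.} Let $\Sigma_n=\Lambda_n\setminus\Lambda_{n-1}$, with
$\Lambda_{-1}=\emptyset$. A map $\beta_n:\N^{\Lambda_n}\to\N^{\Sigma_{n+1}}$ defines the
generator of a Markov chain on $\N^{\Lambda_n}$ by
\[
\caL_nF(\omega)=(\caL F)(\omega,\beta_n(\omega)).
\]
In words, the sites just outside $\Lambda_n$ are assigned the values
$\beta_n(\omega)$. We construct maps $\beta_n$, and functions
$V_n:\N^{\Lambda_n}\to[0,\infty)$ with finite sublevel sets, such that
$V_n\ge V_{n-1}$, $\beta_n(\zeta|_{\Lambda_n})=\zeta|_{\Sigma_{n+1}}$, and
\begin{equation}\label{foster}
\caL_nV_n(\omega)+V_n(\omega)+\one\{\omega\ne\zeta|_{\Lambda_n}\}
\le\delta(1-2^{-n-1}).
\end{equation}
For $n=-1$ take $V_{-1}=0$ and $\beta_{-1}=\zeta(0)$. Given $\beta_{n-1}$ and
$V_{n-1}$, write $\omega=(\sigma,k)\in\N^{\Lambda_{n-1}}\times\N^{\Sigma_n}$ and set
\[
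V_n(\sigma,k)=V_{n-1}(\sigma)+\Psi(\sigma,k),\qquad
\Psi(\sigma,k)=w(\sigma)\sum_{x\in\Sigma_n}\psi_{\beta_{n-1}(\sigma)(x)}(k(x)).
\]
The weights $w(\sigma)>0$ are chosen next. For any choice, $V_n$ has finite sublevel
sets.

First consider the states with $k=\beta_{n-1}(\sigma)$, which include
$\zeta|_{\Lambda_n}$. For these, put $\beta_n(\sigma,k)=\zeta|_{\Sigma_{n+1}}$. At such a
state $\Psi=0$, $\caL_nV_{n-1}=\caL_{n-1}V_{n-1}$, and the indicator in \eqref{foster}
equals the one at level $n-1$. So we only need $\caL_n\Psi\le\delta2^{-n-1}$ there. Now
\[
\caL_n\Psi(\sigma,\beta_{n-1}(\sigma))=\sum_{\sigma'}r(\sigma,\sigma')\,w(\sigma'),
\]
where the coefficients $r(\sigma,\sigma')\in[0,\infty)$ do not depend on $w$ and vanish
unless $\|\sigma-\sigma'\|\le2$. Each row and each column of $r$ thus has at most $N$
nonzero entries, for some $N=N(n,d)$. Choose $w(\sigma')>0$ so small that
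$r(\sigma,\sigma')w(\sigma')\le\delta2^{-n-1}/N$ for all $\sigma$. Then \eqref{foster}
holds at these states.

At any other state, pick $x\in\Sigma_n$ with $k(x)\ne a:=\beta_{n-1}(\sigma)(x)$, and a
neighbor $x'\notin\Lambda_n$ of $x$. The only neighbor of $x'$ in $\Lambda_n$ is $x$.
Let $\beta_n(\sigma,k)$ have $R$ particles at $x'$ and none elsewhere. Then
\[
\caL_nV_n(\sigma,k)=R\,w(\sigma)\,B\psi_a(k(x))+\text{a term independent of }R .
\]
Since $B\psi_a(k(x))<0$, \eqref{foster} holds once $R=R(\sigma,k)$ is large enough.
This completes the induction.

\emph{Step 3: the limit.} By \eqref{foster}, the chain generated by $\caL_n$ does not
explode, and its time-averaged laws from a fixed starting point are tight. Any limit
$\mu_n$ of these laws is stationary and satisfies
\[
\mu_n(V_n)+\mu_n(\omega\ne\zeta|_{\Lambda_n})\le\delta .
\]
Let $\eta^n$ be the stationary chain, extended by zero outside $\Lambda_n$. It satisfies
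\eqref{mp} for functions depending on $\Lambda_{n-1}$. On $[0,T]$, the process
$V_n(\eta^n_t)+\delta(T-t)$ is a nonnegative supermartingale. Since $V_j\le V_n$ for
$j\le n$,
\[
\pee\Big(\sup_{t\le T}V_j(\eta^n_t)>K\Big)\le\frac{\delta(1+T)}K\qquad\text{for }n\ge j.
\]
The sublevel sets of $V_j$ are finite, so Lemma \ref{compact} yields a stationary
solution. Its marginal $\mu$ satisfies
$\mu(\eta|_{\Lambda_j}=\zeta|_{\Lambda_j})\ge1-\delta$ for every $j$. Hence
$\mu(\{\zeta\})\ge1-\delta$.
\end{proof}

\begin{remark}
If $\zeta$ is not the empty configuration and $\delta<1$, the measure in Theorem
\ref{sharp}(b) is not in $\caM$, because no $\nu_\rho$ has an atom at $\zeta$. By
Theorem \ref{main}, the corresponding solution is not regular and has infinite mean at
some site.
\end{remark}

\end{document}
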